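\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\Bit}{\mathit{Bit}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\phisucc}{\varphi_{\mathrm{succ}}}
\newcommand{\phiodd}{\varphi_{\mathrm{odd}}}
\newcommand{\phieven}{\varphi_{\mathrm{even}}}
\newcommand{\phiabove}{\varphi_{\mathrm{above}}}

\begin{document}

\title{A short proof that two linear orders capture $\FO(\Bit)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schweikardt and Schwentick proved that there is a linear order $\prec$ on the
natural numbers for which $\FO(<,\prec)$ and $\FO(\Bit)$ are equally expressive
on finite structures. This note gives a short proof. The order is defined in
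two lines, and three explicit formulas lead from it to the $\Bit$-predicate.
The corresponding result for a built-in permutation follows as well.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

First-order logic with the $\Bit$-predicate has many equivalent descriptions.
The next theorem recalls two standard facts about it. Part~(a) is due to Dawar,
Doets, Lindell, and Weinstein~\cite{DDLW}; for part~(b) see \cite{BIS} and the
survey in~\cite{Schweikardt}. The terminology is explained in
Section~\ref{sec:prelim}.

\begin{thm}\label{thm:known}\leavevmode
\begin{enumerate}
\item[(a)] The order $<$ is definable in $\FO(\Bit)$.
\item[(b)] Addition and multiplication are definable in $\FO(\Bit)$, and $\Bit$
is definable in $\FO(+,\times)$. On strings, these logics capture
$\mathrm{DLOGTIME}$-uniform $\mathrm{AC}^0$.
\end{enumerate}
\end{thm}

Schweikardt and Schwentick~\cite{SS} showed that the same expressive power is
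reached with $<$ and one further linear order $\prec$ on $\NN$. Their proof,
the only earlier one known to us, has two stages. First, the numbers are
arranged in a triangular grid, two unary predicates store binary numerals in its
columns, and $\Bit$ is recovered by adding such numerals with carries. Second,
the grid and the unary predicates are packed into one order, by coding bit
strings as permutations of intervals of a sufficiently large constant length.

We give a proof that needs neither stage. We sort the even numbers by the
position of their lowest 1-bit, and we insert each odd number $j$ as a marker
directly after the numbers whose lowest 1-bit is at position~$j$. Comparing a
number with its predecessor then reveals its parity, and comparing it with the
markers reveals which powers of two divide it. Together with $<$, this
determines all bits. The only result that this proof takes from the literature
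is Theorem~\ref{thm:known}(a). It is needed, as it is in~\cite{SS}, for the
translation from the orders back to $\FO(\Bit)$. The definition of $\Bit$ from
the two orders is proved from scratch.

Several ingredients have precedents. Ordering the numbers row by row, and
reading unary information off the relative order of nearby numbers, are both
used in~\cite{SS}. Grouping numbers by the largest power of two dividing them is
familiar from Sharkovsky's order~\cite{Sharkovsky}. That power also serves to
define binary digits in B\"uchi arithmetic (cf.~\cite{BHMV}), where, however,
addition is available and position $i$ is addressed by $2^i$ rather than by~$i$.
Shelah and Simon~\cite[Appendix]{ShelahSimon} use marker elements to interpret
arithmetic in finite structures with two linear orders. Their second order
depends on the size $n$ of the structure and yields arithmetic on
$\Theta(\sqrt n)$ of its elements.

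\bigskip
\textbf{Organisation.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:orders} presents the
order and proves the main theorem. Section~\ref{sec:perm} derives the version
for permutations, and Section~\ref{sec:final} contains some closing remarks.

\section{Preliminaries}\label{sec:prelim}

Let $\NN=\{0,1,2,\ldots\}$ and $[n]=\{0,\ldots,n\}$. A \emph{numerical
predicate} is a relation $P\subseteq\NN^k$. A \emph{built-in predicate} consists
of one relation $P^n\subseteq[n]^k$ for each $n\in\NN$, and a numerical
predicate is regarded as built-in by taking $P^n=P\cap[n]^k$. The universe of a
finite structure is identified with a set $[n]$. Formulas of
$\FO(P_1,\ldots,P_m)$ are first-order formulas that may use
$P_1^n,\ldots,P_m^n$ besides the relations of the structure.

We call $P$ \emph{definable in} $\FO(P_1,\ldots,P_m)$ if one and the same formula
defines $P^n$ in $([n],P_1^n,\ldots,P_m^n)$ for all $n\in\NN$. Likewise, to say
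that a formula \emph{expresses} a property means that it does so on every $[n]$.
If two lists of predicates are definable from each other, then substituting the
definitions for atoms translates each of the two logics into the other. They
thus have the same expressive power on the class of all finite structures.

We use the usual $\FO(<)$-abbreviations, such as $x\le y$ and the constant $0$.
The formula
\[
  \phisucc(x,y)\ :=\ x<y\ \wedge\ \neg\exists z\,(x<z<y)
\]
expresses that $y=x+1$.

For $x\geq1$, let $\nu(x)$ be the largest $i$ such that $2^i$ divides $x$, that
is, the position of the lowest 1-bit of $x$. Then $\nu(x)<x$. We also put
$\nu(0):=0$. Finally,
\[
  \Bit\ :=\ \{\,(x,i)\in\NN^2 : \floor{x/2^i}\text{ is odd}\,\}.
\]

\section{Capturing $\FO(\Bit)$ with Two Linear Orders}\label{sec:orders}

We assign to each $x\in\NN$ the \emph{row number}
\[
  r(x)\ :=\
  \begin{cases}
    x      & \text{if $x$ is odd,}\\
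    \nu(x) & \text{if $x$ is even,}
  \end{cases}
\]
and list the rows one after another, each in decreasing order:
\begin{equation}\label{eq:order}
  x\prec y\quad:\Longleftrightarrow\quad
  r(x)<r(y)\quad\text{or}\quad\big(\,r(x)=r(y)\ \text{ and }\ x>y\,\big).
\end{equation}
This is the lexicographic order of the pairs $(r(x),-x)$, and hence a strict
linear order on $\NN$. It is shown in Figure~\ref{fig:order}.

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|rrrrrc}
\text{row }0 &        &     &     &    &    & \boxed{0}\\
\text{row }1 & \cdots &  14 &  10 &  6 &  2 & \boxed{1}\\
\text{row }2 & \cdots &  28 &  20 & 12 &  4 & \\
\text{row }3 & \cdots &  56 &  40 & 24 &  8 & \boxed{3}\\
\text{row }4 & \cdots & 112 &  80 & 48 & 16 & \\
\text{row }5 & \cdots & 224 & 160 & 96 & 32 & \boxed{5}
\end{array}
\]
\caption{The first rows of $\prec$, read from left to right and from top to
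bottom. The markers are boxed.}\label{fig:order}
\end{figure}

We call $j$ a \emph{marker} if $j$ is odd or $j=0$. A marker $j$ has $r(j)=j$,
while $r(x)\le x$ holds for all $x$. So $j$ is the smallest number in row $j$,
and therefore comes last in this row. Consequently,
\begin{equation}\label{eq:marker}
  j\prec y\iff \nu(y)>j,\qquad\text{for every marker $j$ and every even $y$.}
\end{equation}

\begin{thm}\label{thm:main}
For the linear order $\prec$ on $\NN$ given by \eqref{eq:order}, the logics
$\FO(<,\prec)$ and $\FO(\Bit)$ have the same expressive power on the class of
all finite structures.
\end{thm}

The first lemma below gives one direction. The other three define $\Bit$ from
the two orders.

\begin{lem}\label{lem:easy}
Both $<$ and $\prec$ are definable in $\FO(\Bit)$.
\end{lem}

\begin{proof}
For $<$ this is Theorem~\ref{thm:known}(a). Since $r(x)\le x$, the function $r$
maps $[n]$ into $[n]$, and $r(x)=k$ is expressed by
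\[
  \big(k=x\wedge(x=0\vee\Bit(x,0))\big)\ \vee\
  \big(k>0\wedge\Bit(x,k)\wedge\forall j\,(j<k\to\neg\Bit(x,j))\big).
\]
Thus \eqref{eq:order} is a first-order definition of $\prec$.
\end{proof}

\begin{lem}\label{lem:odd}
There is an $\FO(<,\prec)$-formula $\phiodd(x)$ expressing that $x$ is odd.
\end{lem}

\begin{proof}
If $x$ is odd, then $r(x-1)\le x-1<x=r(x)$, so $x-1\prec x$. If $x$ is even and
positive, then $r(x)=\nu(x)\le x-1=r(x-1)$. As the larger number comes first in
case of a tie, $x\prec x-1$. Since $0$ has no predecessor, we can take
\[
  \phiodd(x)\ :=\ \exists w\,\big(\phisucc(w,x)\wedge w\prec x\big).\qedhere
\]
\end{proof}

We write $\phieven$ for $\neg\phiodd$.

\begin{lem}\label{lem:above}
There is an $\FO(<,\prec)$-formula $\phiabove(y,i)$ expressing that $\nu(y)>i$.
\end{lem}

\begin{proof}
If $y$ is odd, then $\nu(y)>i$ is false, so let $y$ be even. If $i$ is a marker,
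then \eqref{eq:marker} applies. Otherwise $i$ is even and positive, and we claim
that
\[
  \nu(y)>i\iff\text{there is an even $p<y$ with }\ i-1\prec p\prec y.
\]
Indeed, for even $p<y$, the condition $i-1\prec p$ means $i\le\nu(p)$ by
\eqref{eq:marker}, and $p\prec y$ means $\nu(p)<\nu(y)$ by \eqref{eq:order}. So
the existence of $p$ implies $\nu(y)>i$. Conversely, if $\nu(y)>i$, then
$y\ge2^{i+1}$, and $p=2^i$ is as required. Being smaller than $y$, this witness
lies in $[n]$ whenever $y$ does. We can therefore take
\begin{align*}
  \phiabove(y,i)\ :=\ {}&\phieven(y)\ \wedge\
     \Big(\big((i=0\vee\phiodd(i))\wedge i\prec y\big)\ \vee{}\\
  &\quad\exists j\,\exists p\,\big(\phisucc(j,i)\wedge\phiodd(j)\wedge
     \phieven(p)\wedge p<y\wedge j\prec p\prec y\big)\Big).\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem:bit}
$\Bit$ is definable in $\FO(<,\prec)$.
\end{lem}

\begin{proof}
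Let $m$ be the largest multiple of $2^{i+1}$ with $m\le x$ (possibly $m=0$).
Then $\Bit(x,i)$ holds iff $m+2^i\le x$, that is, iff some multiple $y$ of $2^i$
satisfies $m<y\le x$. The condition $m<y\le x$ says that $0<y\le x$ and that no
$z$ with $y\le z\le x$ has $\nu(z)>i$. A positive $y$ is a multiple of $2^i$ iff
$\nu(y)>j$ for all $j<i$. Hence $\Bit(x,i)$ is expressed by
\[
  \exists y\,\Big(0<y\le x\ \wedge\
     \forall j\,\big(j<i\to\phiabove(y,j)\big)\ \wedge\
     \forall z\,\big(y\le z\le x\to\neg\phiabove(z,i)\big)\Big).\qedhere
\]
\end{proof}

Lemmas~\ref{lem:easy} and~\ref{lem:bit} together prove
Theorem~\ref{thm:main}.\qed

\section{Capturing $\FO(\Bit)$ with a Linear Order and a Permutation}
\label{sec:perm}

As in~\cite{SS}, the second order can be traded for the permutation that sends
each element to its rank. For our order, the rank has a closed form.

\begin{cor}\label{cor:perm}
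Let $\pi=(\pi^n)_{n\in\NN}$ be the built-in permutation with
$\pi^n(x):=|\{y\in[n]:y\prec x\}|$. Then $\FO(<,\pi)$ and $\FO(\Bit)$ have the
same expressive power.
\end{cor}

\begin{proof}
For $x,y\in[n]$ we have $x\prec y$ iff $\pi^n(x)<\pi^n(y)$. So $\Bit$ is
definable in $\FO(<,\pi)$ by Lemma~\ref{lem:bit}.

It remains to define $\pi$ in $\FO(\Bit)$. We have $\pi^n(0)=0$. Let $0<x\le n$
and $k:=r(x)$, so that $1\le k\le x$. Write
$h(m):=\floor{m/2^k}-\floor{\floor{m/2^k}/2}$ for the number of odd multiples of
$2^k$ in $[m]$. The elements of $[n]$ that precede $x$ in $\prec$ are $0$, the
odd numbers below $k$, the even numbers not divisible by $2^k$, and the odd
multiples of $2^k$ above $x$. Therefore
\[
  \pi^n(x)\ =\ 1+\floor{k/2}+\big(\floor{n/2}-\floor{n/2^k}\big)
     +\big(h(n)-h(x)\big).
\]
All intermediate values lie in $[n]$. The function $r$ was defined in the proof
of Lemma~\ref{lem:easy}. The maximum $n$, addition, and subtraction are
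definable by Theorem~\ref{thm:known}. Finally, $b=\floor{a/2^t}$ is expressed by
\[
  \forall i\,\big(\Bit(b,i)\leftrightarrow
     \exists j\,(i+t=j\wedge\Bit(a,j))\big),
\]
because no number in $[n]$ has a 1-bit at a position outside $[n]$.
\end{proof}

\section{Final Remarks}\label{sec:final}

We have obtained the theorem of Schweikardt and Schwentick from a single
explicit order on $\NN$. The formulas of
Lemmas~\ref{lem:odd}--\ref{lem:bit} are correct on every $[n]$, with no small
cases to be treated separately. The same proofs show that they also define
$\Bit$ in the infinite structure $(\NN,<,\prec)$.

Every positive number has infinitely many $\prec$-predecessors, and one may ask
whether an order $\prec'$ of type $\omega$ would do instead. Known results rule
this out. For such an order, each number occurs in only finitely many pairs of
$I:=\{(x,y):x<y\text{ and }y\prec'x\}$, and $\prec'$ is definable in $\FO(<,I)$.
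Cadilhac and Paperman~\cite{CP} proved that, for any numerical predicate $I$
with this finiteness property, $\FO(<,I)$ has the \emph{Crane Beach property}:
if it defines a language with a letter whose insertion or deletion never affects
membership, then $\FO(<)$ defines this language too. By~\cite{BILST},
$\FO(\Bit)$ lacks this property.

\end{document}
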